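\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bigo}{\mathrm{O}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\Jack}{\mathrm{Jack}_\alpha}
\newcommand{\ER}{\mathrm{ER}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{\bf\large OPTIMAL BERRY--ESSEEN BOUNDS FOR\\ ISOLATED VERTICES AND JACK MEASURE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the order of the Kolmogorov distance to the normal, for
all values of the parameters, in the two examples of Chen, Goldstein and
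R\"ollin. The number of isolated vertices in the Erd\H{o}s--R\'enyi graph with a
fixed number of edges is shown to be a sum of independent indicators, so that the
distance has order $\min\{1,1/\sigma\}$. For the content of a partition of $n$
under Jack$_\alpha$ measure, $\alpha\ge1$, the distance has order
$\min\{1,\sqrt\alpha/n\}$. This proves the bound conjectured by Fulman and
improves on it when $\alpha=\mathrm{o}(n)$. In particular, Kerov's central limit
theorem for the character ratio at a transposition holds at rate $1/n$.
\end{abstract}

\section{Introduction}

We prove matching upper and lower bounds on
\[
 \dK(W)=\sup_{z\in\IR}\bigl|\IP[W\le z]-\IP[Z\le z]\bigr|,
\]
where $Z$ is standard normal, for two standardized variables $W$. The first counts
the isolated vertices of a random graph with a fixed number of edges, and the
second sums the contents of a partition drawn from Jack measure. These are the
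subjects of Theorems 1.3 and 1.5 of \citet{CGR}, who treated them by joining Stein
and zero bias couplings to the induction of \citet{Bo84}. Their first bound was
shown to be optimal when the numbers of edges and vertices are comparable, and
their second applies when the Jack parameter is large. Our bounds hold, and are
of optimal order, on the whole parameter space of each model.

We do not obtain them by generalizing the abstract coupling theorems of
\citet{CGR}. The error given by those theorems is governed by the size of the
change made by the coupling. For Jack measure with a fixed parameter, resampling
one box moves $W$ by about $n^{-1/2}$, whereas the true error turns out to be of
order $1/n$. We therefore work with transforms. For the graph, we locate the zeros
of the probability generating function. For Jack measure, we expand the
characteristic function at small frequencies by means of an exact integral
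formula, and bound it at large frequencies by an induction along Kerov's growth
process. The induction applies to general Markov chains, and we state it first.

\subsection{An abstract bound}

Let $\Lambda_0,\dots,\Lambda_n$ be a Markov chain on finite state spaces, not
necessarily homogeneous in time. Let $Y_k$ be a real function of $\Lambda_k$, let
$X_k=Y_k-Y_{k-1}$, and write $\|\cdot\|$ for the $L^2$ norm. Fix $t\in\IR$ and set
\begin{equation}\label{gk}
 g_k=\IE\bigl\{e^{\ii t(Y_n-Y_k)}\bigm|\Lambda_k\bigr\}.
\end{equation}
Let $B$ and $L$ be positive integers with $BL\le n$, and let $\kappa\in(0,1]$ and
$\theta,b\ge0$. The following conditions are imposed for every $k$ with
$n-BL<k\le n$.

\begin{enumerate}[label=\bfseries(M\arabic*),ref=M\arabic*]
\item\label{M1} There is an event $F_k$, determined by $(\Lambda_{k-1},\Lambda_k)$,
such that $\IP[F_k\mid\Lambda_k]\le1/16$ almost surely.
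\item\label{M2} On the event $\{\IP[F_k\mid\Lambda_{k-1}]\le1/2\}$ we have
$|\IE\{e^{\ii tX_k}\mid\Lambda_{k-1}\}|\le1-\kappa$.
\item\label{M3} There is a complex function $f_k$ of $\Lambda_k$ such that
\[
 \|g_k-f_k\|\le b\quad\text{and}\quad
 \|f_k-\IE\{f_k\mid\Lambda_{k-1}\}\|\le\theta\|f_k\|.
\]
\end{enumerate}

\begin{theorem}\label{thm:abs}
If Conditions \eqref{M1}--\eqref{M3} hold and $L\theta\le1/2$, then
\[
 |\IE e^{\ii tY_n}|\le(L\theta)^B+2\bigl(e^{-\kappa L/2}+e^{-L/64}+2Lb\bigr).
\]
\end{theorem}

One should think of $F_k$ as the event that the step lands where its conditional
law is too concentrated. Condition \eqref{M1} asks that this be unlikely for the
\emph{reversed} chain, so no information on the typical state is needed.
Condition \eqref{M3} says that $g_k$ depends only weakly on the last step. The
proof is in Section~\ref{sec:abs}.

\subsection{Applications}

The first example is the graph $\ER(n,m)$, chosen uniformly among the graphs on
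$n$ labelled vertices with $m$ edges. Let $Y$ be its number of isolated vertices,
with mean $\mu_{n,m}$ and variance $\sigma_{n,m}^2$, and let
$W=(Y-\mu_{n,m})/\sigma_{n,m}$. \citet{CGR} proved that
\begin{equation}\label{old1}
 \dK(W)\le\frac{C}{\sigma_{n,m}}\cdot\frac{\mu_{n,m}}{\sigma_{n,m}^2}
 \Bigl(1+\frac{m^2}{n^2}\Bigr),
\end{equation}
and that $\sigma_{n,m}^2\le\mu_{n,m}$. The last two factors in \eqref{old1} can
both be removed.

\begin{theorem}\label{thm:er}
For all $n\ge2$ and $1\le m\le\binom n2$, the number of isolated vertices in
$\ER(n,m)$ is distributed as a sum of independent Bernoulli variables. Whenever
$\sigma_{n,m}>0$,
\[
 \frac{1}{2\sqrt{1+12\sigma_{n,m}^2}}\le\dK(W)\le\frac{0.56}{\sigma_{n,m}}.
\]
\end{theorem}

\begin{remark}
It follows that $W$ is asymptotically normal if and only if
$\sigma_{n,m}\to\infty$. To compare with \eqref{old1}, we use the asymptotics in
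Remark 1.4 of \citet{CGR}. If $m\to\infty$ and $m/n\to0$, then $\sigma_{n,m}^2$ has
order $m^2/n$. Our bound is then of order $\sqrt n/m$ and tends to zero as soon as
$m/\sqrt n\to\infty$, while \eqref{old1} is of order $n^{5/2}/m^3$ and needs
$m/n^{5/6}\to\infty$. If $m/n\to\infty$, we gain a factor of at least $(m/n)^2$.
\end{remark}

The model for Theorem~\ref{thm:er} is the result of \citet{VM82}, who showed that
the number of empty cells in an occupancy scheme has a generating function with
only real zeros. The passage from a Bernoulli representation to two-sided bounds
is known; see \citet{MS18}.

In the second example, $\Lambda_n$ is a partition of $n$ drawn from the measure
\[
 \Jack(\lambda)=\frac{\alpha^nn!}
 {\prod_{x\in\lambda}(\alpha a(x)+l(x)+1)(\alpha a(x)+l(x)+\alpha)},\qquad\alpha>0,
\]
where $a(x)$ and $l(x)$ count the boxes of the diagram to the right of $x$ and
below $x$. The box in row $i$ and column $j$ has content $\alpha(j-1)-(i-1)$. Let
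$Y(\lambda)$ be the sum of the contents of the boxes of $\lambda$, and let
\[
 W_{n,\alpha}=\frac{Y(\Lambda_n)}{\sigma},\qquad\text{where }\sigma^2=\alpha\binom n2 .
\]
For $\alpha=1$ the measure is Plancherel measure, and $W_{n,1}$ is the
standardized character ratio at a transposition, whose asymptotic normality is due
to \citet{Ke93}.

\citet{Fu04} conjectured that, for $\alpha\ge1$,
\begin{equation}\label{conj}
 \dK(W_{n,\alpha})\le C\max\Bigl\{\frac1{\sqrt n},\frac{\sqrt\alpha}{n}\Bigr\}.
\end{equation}
The rate $n^{-1/2}$ was reached for fixed $\alpha$ by \citet{Fu06}, and for
$\alpha=1$ also by \citet{SS06}. \citet{FG11} proved the analogue of \eqref{conj}
in the Wasserstein metric. The best earlier bound known to us that covers all
$\alpha\ge1$ is
\[
 \dK(W_{n,\alpha})\le8.2\max\Bigl\{\frac1{\sqrt n},\frac{\sqrt\alpha\log n}{n}\Bigr\},
\]
due to \citet{CRT}. Both they and \citet{CGR} obtained the bound
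$C_\varepsilon\sqrt\alpha/n$ for $\alpha\ge n^{1+\varepsilon}$. We show that this
last rate is the right one for every $\alpha\ge1$.

\begin{theorem}\label{thm:jack}
There are universal constants $c,C>0$ such that, for all $n\ge2$ and $\alpha>0$,
\[
 c\min\{1,\delta\}\le\dK(W_{n,\alpha})\le C\min\{1,\delta\},
 \qquad\text{where }\delta=\frac{\max\{\sqrt\alpha,1/\sqrt\alpha\}}{n}.
\]
\end{theorem}

Thus \eqref{conj} is true, and its term $n^{-1/2}$ is unnecessary. For each fixed
$\alpha$, including Plancherel measure, the distance has order exactly $1/n$.
Unlike \citet{CRT}, we do not give a numerical value for $C$. Below, $c$, $C$ and
the constants implied by $\bigo(\cdot)$ are positive and universal unless stated
otherwise, and they may change between occurrences.

\section{Isolated vertices in the Erd\H{o}s--R\'enyi random graph}

\begin{proof}[Proof of Theorem~\ref{thm:er}]
Let
\[
 P(x)=\prod_{i=0}^{m-1}\bigl(x(x-1)-2i\bigr).
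\]
A given set of $n-j$ vertices consists of isolated vertices exactly when all $m$
edges join two of the other $j$ vertices. This has probability
$\binom{\binom j2}{m}\big/\binom{\binom n2}{m}=P(j)/P(n)$. Since $(1+x)^Y$ is the
sum of $x^{|S|}$ over all sets $S$ of isolated vertices,
\begin{equation}\label{pgf}
 \IE(1+x)^Y=\frac{x^nH(1/x)}{P(n)},\qquad\text{where }
 H(y)=\sum_{j=0}^n\binom njP(j)y^j.
\end{equation}

Let $s\le n$ be the least positive integer with $\binom s2\ge m$. The zeros
$(1\pm\sqrt{1+8i})/2$ of $P$ are real, and they are smaller than $s$ because
$2i<s(s-1)$. They include $0,1,\dots,s-1$, since $\binom j2\le m-1$ for these $j$.
Hence, writing $(x)_s=x(x-1)\cdots(x-s+1)$,
\[
 P(x)=(x)_s\prod_{l=1}^{2m-s}(x-s+b_l)\qquad\text{with all }b_l>0.
\]
As $\binom nj(j)_s=(n)_s\binom{n-s}{j-s}$, we obtain
\[
 H(y)=(n)_s\,y^s\prod_{l=1}^{2m-s}\Bigl(y\frac{d}{dy}+b_l\Bigr)(1+y)^{n-s}.
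\]
By Lemma~\ref{lem:lag} below, $H(y)/y^s$ has degree $n-s$ and only negative
zeros. By \eqref{pgf}, the polynomial $\IE z^Y$ has only real zeros, and none is
positive because its coefficients are non-negative. It is therefore a product of
factors $1-q_i+q_iz$ with $q_i\in(0,1]$, which is the first claim.

A Bernoulli variable has third absolute central moment at most its variance. So
the upper bound follows from the Berry--Esseen inequality for independent centered
summands, $\dK\le0.56\,\sigma_{n,m}^{-3}\sum_i\IE|\xi_i|^3$, in the form given by
\citet{Sh10}.

For the lower bound, let $q=\max_k\IP[Y=k]$, and let $U$ be uniform on
$[-1/2,1/2]$ and independent of $Y$. The density of $Y+U$ is at most $q$, so its
variance $\sigma_{n,m}^2+1/12$ is at least $1/(12q^2)$, the variance of a uniform
density of height $q$. Since the normal distribution function is continuous,
$\dK(W)\ge q/2$, and the bound follows.
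\end{proof}

\subsection{A technical result}

The following fact goes back to Laguerre.

\begin{lemma}\label{lem:lag}
If all zeros of a real polynomial $Q$ lie in $(-\infty,0)$ and $b>0$, then
$yQ'(y)+bQ(y)$ has the same degree as $Q$, and all its zeros lie in $(-\infty,0)$.
\end{lemma}

\begin{proof}
Let $Q$ have degree $d$ and $r$ distinct zeros. The new polynomial has degree $d$,
as its leading coefficient is $d+b$ times that of $Q$. On $(-\infty,0)$ it equals
$y|y|^{-b}$ times the derivative of $|y|^bQ(y)$. The latter function vanishes at
$0$ and at the zeros of $Q$, so Rolle's theorem gives $r$ negative zeros of the
derivative that are not zeros of $Q$. The multiple zeros of $Q$ supply the
remaining $d-r$.
\end{proof}

\section{Jack measure on tableaux}

We use three known facts. The first two are in \citet{St89} and
\citet[Section VI.10]{Ma95}. The third is due to \citet{Ke00}; see also
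\citet[Sections 4 and 5]{Ol10}. Write $p_i$ for the power sum symmetric functions
and $\partial_i=\partial/\partial p_i$.

\begin{enumerate}[label=\bfseries(J\arabic*),ref=J\arabic*]
\item\label{J1} The Jack functions $J_\lambda$, $\lambda\vdash k$, form an
orthogonal basis of the symmetric functions of degree $k$, with
$\langle J_\lambda,J_\lambda\rangle=\alpha^kk!/\Jack(\lambda)$. For this inner
product the products $p_\rho$ of power sums are also orthogonal, and
multiplication by $p_1$ has adjoint $\alpha\partial_1$. The coefficient of
$x_1\cdots x_k$ in $J_\lambda$ is $k!$, and
$p_1^k=\sum_{\lambda\vdash k}\Jack(\lambda)J_\lambda$.

\item\label{J2} We have $DJ_\lambda=Y(\lambda)J_\lambda$, where the
Laplace--Beltrami operator $D$ is given by either of
\begin{align}
 D&=\frac\alpha2\sum_rx_r^2\frac{\partial^2}{\partial x_r^2}
 +\sum_{r<s}\frac{x_rx_s}{x_r-x_s}
 \Bigl(\frac{\partial}{\partial x_r}-\frac{\partial}{\partial x_s}\Bigr),\label{Dx}\\
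 D&=\frac12\sum_{i,j\ge1}\bigl(\alpha ij\,p_{i+j}\partial_i\partial_j
 +(i+j)p_ip_j\partial_{i+j}\bigr)+(\alpha-1)\sum_{i\ge2}\binom i2p_i\partial_i.\label{Dp}
\end{align}

\item\label{J3} Kerov's growth process is a Markov chain
$\Lambda_0=\emptyset,\Lambda_1,\dots$ that adds one box at each step. It satisfies
$\Lambda_k\sim\Jack$ and $p_1J_\lambda=\IE\{J_{\Lambda_{k+1}}\mid\Lambda_k=\lambda\}$.
Let $Y_k=Y(\Lambda_k)$, so that $X_k$ is the content of the $k$th box. For
$\lambda\vdash k$, let $\mu_\lambda$ and $\nu_\lambda$ be the laws of $X_{k+1}$
and of $X_k$ given $\Lambda_k=\lambda$, and let
$G_\lambda(z)=\int\mu_\lambda(dx)/(z-x)$. If $\lambda+x$ is obtained from
$\lambda$ by adding a box of content $x$, then
\begin{align}
 G_{\lambda+x}(z)&=G_\lambda(z)\,
 \frac{(z-x)(z-x-\alpha+1)}{(z-x-\alpha)(z-x+1)},\label{up}\\
 \frac1{G_\lambda(z)}&=z-\alpha k\int\frac{\nu_\lambda(dy)}{z-y-\alpha+1}.\label{down}
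\end{align}
\end{enumerate}

Expanding \eqref{down} at infinity shows that $\mu_\lambda$ has mean $0$ and
variance $\alpha k$. In particular $Y_n$ has mean $0$ and variance $\sigma^2$.

Let $\phi_n(t)=\IE e^{\ii tY_n}$. Theorem~\ref{thm:jack} rests on two estimates,
which are proved in Sections~\ref{sec:low} and~\ref{sec:high}.

\begin{lemma}\label{lem:low}
If $n\ge2$, $\alpha\ge1$, $\alpha|t|\le1$ and $\alpha nt^2\le1/(8e)$, then
\[
 \phi_n(t)=\exp\Bigl(-\frac{\sigma^2t^2}2-\frac{\ii(\alpha-1)\sigma^2t^3}6
 +\frac{\alpha^2n^3t^4}{24}
 +\bigo\bigl(\sigma^2t^2(\alpha^2t^2+\alpha^2n^2t^4)\bigr)\Bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:high}
For every $c_1>0$ there are $c_2\in(0,c_1]$ and $C$, depending only on $c_1$, such
that for all $n\ge2$ and $\alpha\ge1$,
\[
 |\phi_n(t)|\le\frac C{n^2}\qquad\text{whenever }
 \frac{c_1}{\sqrt{\alpha n}}\le|t|\le\frac{c_2}\alpha .
\]
\end{lemma}

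\begin{proof}[Proof of Theorem~\ref{thm:jack}]
Transposing diagrams shows that $W_{n,1/\alpha}$ has the law of $-W_{n,\alpha}$.
So we may assume that $\alpha\ge1$. Then $\delta=\sqrt\alpha/n\ge1/n$,
$\alpha/\sigma\le2\delta$ and $\alpha n/\sigma^2\le4/n$.

\medskip\noindent\textbf{Upper bound.}
By Lemma~\ref{lem:low} there is a universal $c_1>0$ such that, for
$0<t\le c_1\min\{1/\alpha,1/\sqrt{\alpha n}\}$, the exponent in that lemma differs
from $-\sigma^2t^2/2$ by at most
$C\sigma^2t^2(\alpha t+\alpha nt^2)\le\sigma^2t^2/4$. For these $t$,
\begin{equation}\label{diff}
 |\phi_n(t)-e^{-\sigma^2t^2/2}|\le C\sigma^2t^2(\alpha t+\alpha nt^2)e^{-\sigma^2t^2/4}.
\end{equation}
Take $c_2$ from Lemma~\ref{lem:high}, and let $T=c_2/\alpha$ and
$T_0=\min\{T,c_1/\sqrt{\alpha n}\}$. Esseen's smoothing inequality
\citep[Section XVI.3]{Fe71} gives
\[
 \dK(W_{n,\alpha})\le\frac2\pi\int_0^T|\phi_n(t)-e^{-\sigma^2t^2/2}|\frac{dt}t
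 +\frac C{\sigma T}.
\]
The last term is $\bigo(\delta)$. By \eqref{diff}, the integral over $[0,T_0]$ is
$\bigo(\alpha/\sigma+\alpha n/\sigma^2)=\bigo(\delta)$. If $T_0<T$, then
$T/T_0\le\sqrt n$ and $\sigma^2T_0^2=c_1^2(n-1)/2$. By Lemma~\ref{lem:high}, the
integral over $[T_0,T]$ is then at most
$C(n^{-2}+e^{-c_1^2(n-1)/4})\log n=\bigo(\delta)$. As $\dK\le1$, the upper bound
follows.

\medskip\noindent\textbf{Lower bound.}
Let $\kappa_3=(\alpha-1)/\sigma$ and $\kappa_4=\alpha^2n^3/\sigma^4=4n/(n-1)^2$.
Both are non-negative and $\bigo(\delta)$. Since $\kappa_3\ge\delta-1/n$ and
$\kappa_4\ge4/n$, we also have $\kappa_3+\kappa_4\ge\delta$. For $\delta$ below a
universal constant, Lemma~\ref{lem:low} gives
\[
 \IE e^{\ii sW_{n,\alpha}}-e^{-s^2/2}
 =e^{-s^2/2}\Bigl(-\frac{\ii\kappa_3s^3}6+\frac{\kappa_4s^4}{24}\Bigr)+\bigo(\delta^2),
 \qquad1\le s\le2.
\]
Fix a smooth function $w\ge0$, supported in $[1,2]$ and not identically zero, and
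let $h(x)=\int w(s)e^{\ii sx}ds$. Integrate the last display against $w$. The term
in $\kappa_3$ is imaginary and the term in $\kappa_4$ is real, so they do not
cancel, and
\[
 c\delta-C\delta^2\le|\IE h(W_{n,\alpha})-\IE h(Z)|
 \le\dK(W_{n,\alpha})\int|h'(x)|\,dx.
\]
The last integral is finite because $h$ is a Schwartz function. This proves the
lower bound for $\delta\le\delta_0$, with $\delta_0>0$ universal.

For $\delta>\delta_0$ we use the partition with a single column, as in Section 3
of \citet{CGR}. Its probability is
$\prod_{l=0}^{n-1}(1+l/\alpha)^{-1}\ge e^{-n^2/(2\alpha)}\ge e^{-1/(2\delta_0^2)}$,
and $\dK(W_{n,\alpha})$ is at least half the mass of any atom.
\end{proof}

\subsection{Small frequencies}\label{sec:low}

We first write the Laplace transform of $Y_n$ as the partition function of a gas
of rods on a half-line. The identity was suggested by the lattice point formulas
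for the Hilbert scheme of points and the nabla operator in \citet{Ca22} and
\citet{CM20}, of which it is a continuous analogue. We give a direct proof.

\begin{lemma}\label{lem:rods}
For all $\alpha>0$ and $\tau\ge0$,
\[
 \IE e^{-\tau Y_n}=\alpha^n\int_{[0,\infty)^n}w_\tau(a)\,da,\qquad
 w_\tau(a)=\exp\Bigl(-\alpha\sum_ia_i+\sum_{i<j}(\tau-|a_i-a_j|)_+\Bigr).
\]
\end{lemma}

\begin{proof}
Regard $a_i$ as the left end of a rod of length $\tau$. Two rods overlap if
$|a_i-a_j|<\tau$. A colouring $\chi$ of the rods by $1,\dots,n$ is proper if
overlapping rods have different colours. Let $x^\chi=\prod_ix_{\chi(i)}$, and
define the symmetric polynomial
\[
 \Psi_\tau(x_1,\dots,x_n)=\alpha^n\int_{[0,\infty)^n}w_\tau(a)
 \sum_{\chi\text{ proper}}x^\chi\,da.
\]
Clearly $\Psi_0=p_1^n$. We will show that
\begin{equation}\label{heat}
 \frac{d}{d\tau}\Psi_\tau=-D\Psi_\tau .
\end{equation}
By \eqref{J1} and \eqref{J2}, this linear equation has the solution
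$\Psi_\tau=\sum_\lambda\Jack(\lambda)e^{-\tau Y(\lambda)}J_\lambda$. The lemma then
follows by comparing coefficients of $x_1\cdots x_n$, since the $n!$ bijective
colourings are always proper.

Fix a colouring with $k_r$ rods of colour $r$, and fix the left-to-right order of
the rods within each colour. The rank of a rod is its place in this order. Write
the position of a rod of rank $i$ as $y+(i-1)\tau$. In the variables $y$, the
constraint that the colouring be proper only says that the variables of each
colour are non-negative and increasing, so the domain no longer depends on $\tau$.
The integrand is locally Lipschitz in $\tau$, with a constant that decays
exponentially in $y$. At each $\tau>0$ it is differentiable for almost all $y$. We
may thus differentiate under the integral, which multiplies $w_\tau$ by
\begin{equation}\label{factor}
 -\alpha\sum_r\binom{k_r}2+\sum_{r<s}E_{rs}.
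\end{equation}
Here $E_{rs}$ is the sum, over all overlapping pairs with colours $r$ and $s$, of
\begin{equation}\label{rank}
 1+(\text{rank of the left rod})-(\text{rank of the right rod}).
\end{equation}
The first term of \eqref{factor} is the effect on $x^\chi$ of minus the first sum
in \eqref{Dx}.

For the second term, fix the positions $a$ and a pair $r<s$. Fix also the set of
rods coloured $r$ or $s$, and the colours of all other rods. No three rods of this
set overlap pairwise. So, listed from left to right, they split into chains in
which consecutive rods overlap, and there are no other overlaps among them. The
remaining freedom is to choose one of the two alternating colourings of each
chain.

Consider a chain of $\ell$ rods. Let $\Delta$ be the number of rods of colour $r$
to its left minus the number of colour $s$. If the chain starts with colour $r$,
the successive values of \eqref{rank} along it are
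$1+\Delta,-\Delta,1+\Delta,\dots$. If it starts with colour $s$, the same holds
with $-\Delta$ in place of $\Delta$. So the chain contributes
$\lfloor\ell/2\rfloor$ to $E_{rs}$ when $\ell$ is odd, and $\ell/2\pm\Delta$ when
$\ell$ is even. Exchanging the colours on an even chain preserves $x^\chi$ and
reverses the sign in front of $\Delta$. Summing over the colourings of the chains,
we get
\[
 \sum_\chi E_{rs}x^\chi=K\sum_\chi x^\chi,\qquad\text{where }
 K=\sum_{\text{chains}}\lfloor\ell/2\rfloor .
\]
On the other hand, $\sum_\chi x^\chi$ equals $(x_rx_s)^K$ times a power of
$x_r+x_s$ times a factor free of $x_r$ and $x_s$. The term of \eqref{Dx} indexed
by $r<s$ multiplies such a polynomial by $-K$. This proves \eqref{heat}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
We apply the Mayer expansion. For $\tau>0$, substitute $a_i=\tau v_i$ in
Lemma~\ref{lem:rods}, and let $f_{ij}=e^{\tau(1-|v_i-v_j|)_+}-1$. Expand
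$\prod_{i<j}(1+f_{ij})$ as a sum over graphs, and split off the connected component
of one fixed vertex. With $m_k=\IE e^{-\tau Y_k}$ and $m_0=1$, this gives
\begin{equation}\label{rec}
 m_k=\sum_{d=1}^k\binom{k-1}{d-1}h_d\,m_{k-d},\qquad
 h_d=(\alpha\tau)^d\int_{[0,\infty)^d}e^{-\alpha\tau\sum_iv_i}\,U_d(v)\,dv,
\end{equation}
where $U_d$ is the sum of $\prod_{ij\in\Gamma}f_{ij}$ over the connected graphs
$\Gamma$ on $\{1,\dots,d\}$. In particular $h_1=1$. The function $U_d$ is invariant
under a common translation of the $v_i$. Integrating out this translation,
\begin{equation}\label{hd}
 h_d=\frac{(\alpha\tau)^{d-1}}d\int_{\IR^{d-1}}
 e^{-\alpha\tau\sum_i(v_i-\min_jv_j)}\,U_d(v)\,dv_2\cdots dv_d,\qquad v_1=0.
\end{equation}
The integrand vanishes unless all $|v_i|\le d-1$, so \eqref{hd} is an entire
function of $\tau$. The recursion in \eqref{rec} therefore holds for all complex
$\tau$, and we now take $\tau=-\ii t$.

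Next we use the tree-graph argument of \citet{Pe67}. Order the possible edges, and
group the connected graphs by their minimal spanning tree. The graphs with a given
minimal tree $\mathcal T$ are obtained by adding to $\mathcal T$ an arbitrary subset
of a set of edges $E(\mathcal T)$. Hence
\[
 U_d=\sum_{\mathcal T}\prod_{ij\in\mathcal T}f_{ij}\prod_{ij\in E(\mathcal T)}(1+f_{ij}).
\]
As $\tau$ is imaginary, $|1+f_{ij}|=1$ and $\int|f_{ij}|\,dv_j\le|t|$. There are
$d^{d-2}$ trees, so $|h_d|\le d^{d-3}(\alpha t^2)^{d-1}$. With $u=\alpha nt^2$ and
$d^d\le e^dd!$, it follows that
\begin{equation}\label{hbound}
 \binom{k-1}{d-1}|h_d|\le(eu)^{d-1}\qquad\text{for }2\le d\le k\le n.
\end{equation}

We claim that the ratios $\rho_k=m_k/m_{k-1}$ are well defined and satisfy
$|\rho_k-1|\le4eu\le1/2$ for $k\le n$. We have $\rho_1=1$. If the claim holds below
$k$, then \eqref{rec} gives
\begin{equation}\label{ratio}
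 \rho_k=1+\sum_{d=2}^k\binom{k-1}{d-1}\frac{h_d}{\rho_{k-1}\cdots\rho_{k-d+1}},
\end{equation}
and by \eqref{hbound} the sum is at most $\sum_{d\ge2}(2eu)^{d-1}\le4eu$ in modulus.
This proves the claim.

Now \eqref{ratio} yields $\rho_k=1+(k-1)h_2+\bigo(u^2)$. Substituting this back
into \eqref{ratio} and taking logarithms,
\[
 \log\rho_k=(k-1)h_2-\Bigl((k-1)(k-2)+\frac{(k-1)^2}2\Bigr)h_2^2
 +\binom{k-1}2h_3+\bigo(u^3).
\]
Summing over $k$, we find that $\phi_n(t)=m_n$ is the exponential of
\begin{equation}\label{logphi}
 \binom n2h_2-\Bigl(\frac{n^3}2+\bigo(n^2)\Bigr)h_2^2+\binom n3h_3+\bigo(nu^3).
\end{equation}
The variable $Y_2$ equals $\alpha$ with probability $1/(1+\alpha)$ and $-1$
otherwise, so
\[
 h_2=m_2-1=-\frac{\alpha t^2}2-\frac{\ii\alpha(\alpha-1)t^3}6+\bigo(\alpha^3t^4).
\]
For $d=3$, the exponential in \eqref{hd} is $1+\bigo(\alpha|t|)$ on the support of
$U_3$. Each of the three trees in $U_3$ has integral $\tau^2(1+\bigo(|t|))$, and the
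triangle has integral $\bigo(|t|^3)$. Thus $h_3=\alpha^2t^4(1+\bigo(\alpha|t|))$.
Inserting these expressions in \eqref{logphi} gives the three stated terms, since
$1/6-1/8=1/24$. The error is
$\bigo(\alpha^3n^2t^4+\alpha^3n^3|t|^5+\alpha^3n^4t^6)$. Its middle term is the
geometric mean of the other two, and the lemma follows.
\end{proof}

\subsection{Large frequencies}\label{sec:high}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
We apply Theorem~\ref{thm:abs} to Kerov's growth process. By symmetry we may take
$t>0$, and by enlarging $C$ we may assume that $n$ exceeds a constant depending on
$c_1$. Let $R=\sqrt{\alpha n}$, and set
\[
 \gamma=\frac1{2880(1+2/c_1)},\qquad\kappa=\frac{1-\cos\gamma}8,\qquad
 K=\max\Bigl\{\frac4\kappa,128\Bigr\},
\]
\[
 c_2=\min\Bigl\{c_1,\gamma,\frac1{960e^2K}\Bigr\},\qquad
 L=\lceil K\log n\rceil,\qquad B=20 .
\]
For large $n$ we have $BL\le40K\log n\le n/2$, so the indices $k$ to be considered
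satisfy $n/2\le k\le n$.

\medskip\noindent\textbf{Condition (\ref{M1}).}
Call $x$ \emph{crowded} for $\lambda$ if
$\mu_\lambda([x-\alpha,x+\alpha])>120\alpha/R$. Let $F_k$ be the event that $X_k$
is crowded for $\Lambda_{k-1}$. If $x$ is crowded for $\lambda$, then
\[
 |G_\lambda(x+\ii\alpha)|\ge-\Im G_\lambda(x+\ii\alpha)
 =\int\frac{\alpha\,\mu_\lambda(dy)}{(x-y)^2+\alpha^2}\ge\frac{60}R.
\]
At $z=x+\ii\alpha$, the fraction in \eqref{up} has modulus
\[
 \frac{\alpha\sqrt{\alpha^2+(\alpha-1)^2}}{\sqrt2\,\alpha\sqrt{\alpha^2+1}}\ge\frac12.
\]
Hence, for $\lambda\vdash k$, we have
$\IP[F_k\mid\Lambda_k=\lambda]\le\nu_\lambda(S)$, where $S$ is the set of atoms $x$
of $\nu_\lambda$ with $|G_\lambda(x+\ii\alpha)|\ge30/R$.

Let $x\in S$, and take imaginary parts in \eqref{down} at $z=x+\ii\alpha$. Since
$|x-y-\alpha+1|\le2\alpha$ when $|x-y|\le\alpha$,
\[
 \frac k5\,\nu_\lambda([x-\alpha,x+\alpha])\le\Im\frac1{G_\lambda(z)}
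 =\frac{-\Im G_\lambda(z)}{|G_\lambda(z)|^2}
 \le\frac n{900}\int\frac{\alpha^2\mu_\lambda(dy)}{(x-y)^2+\alpha^2}.
\]
Choose a maximal subset $S'$ of $S$ whose points are at least $\alpha$ apart. The
intervals $[x-\alpha,x+\alpha]$, $x\in S'$, cover $S$, and for every $y$,
\[
 \sum_{x\in S'}\frac{\alpha^2}{(x-y)^2+\alpha^2}\le2\sum_{j\ge0}\frac1{1+j^2}<5.
\]
Therefore $\nu_\lambda(S)\le25n/(900k)\le1/18$.

\medskip\noindent\textbf{Condition (\ref{M2}).}
Let $\lambda\vdash k-1$, and suppose that the crowded points have
$\mu_\lambda$-measure at most $1/2$. Let $A$ be the set of points of $[-2R,2R]$
that are not crowded. Since $\mu_\lambda$ has mean $0$ and variance at most $R^2$,
Chebyshev's inequality gives $\mu_\lambda(A)\ge1/4$. Moreover
$\mu_\lambda(A\cap I)\le120\alpha/R$ for every interval $I$ of length $\alpha$.

Choose $\omega\in\IR$ such that
$|\int e^{\ii tx}\mu_\lambda(dx)|=\int\cos(tx-\omega)\mu_\lambda(dx)$. The points
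$x\in[-2R,2R]$ for which $tx-\omega$ is within $\gamma$ of $2\pi\mathbb Z$ lie in at
most $Rt+2$ intervals of length $2\gamma/t$. As $t\alpha\le\gamma$, each of these
is covered by at most $3\gamma/(t\alpha)$ intervals of length $\alpha$. Using
$Rt\ge c_1$, such points of $A$ have total mass at most
\[
 (Rt+2)\,\frac{3\gamma}{t\alpha}\,\frac{120\alpha}R
 \le360\gamma\Bigl(1+\frac2{c_1}\Bigr)=\frac18 .
\]
So $\cos(tx-\omega)\le\cos\gamma$ on a set of mass at least $1/8$, which gives
\eqref{M2} with our choice of $\kappa$.

\medskip\noindent\textbf{Condition (\ref{M3}).}
Let $d=\lceil n^{3/4}\rceil$ and
\[
 f_k=\sum_{l<d}\frac{(\ii t)^l}{l!}\,\IE\{(Y_n-Y_k)^l\mid\Lambda_k\}.
\]
We use the notion of degree defined before Lemma~\ref{lem:deg} below. By the
binomial theorem, $\IE\{(Y_n-Y_k)^l\mid\Lambda_k\}$ is a linear combination of the
functions $Y_k^{l-j}\IE\{Y_n^j\mid\Lambda_k\}$. Each has degree at most $2l$ by
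parts (a) and (b) of that lemma, so $f_k$ has degree at most $2d$. By part (c), the
second inequality in \eqref{M3} holds with $\theta=3n^{-1/8}\ge\sqrt{2d/k}$.

For the first inequality, let $\zeta=\max_{j\le n}|X_j|/\alpha$ and
$\eta=(\log n)/12$. Then
\[
 t|Y_n-Y_k|\le c_2BL\zeta\le480c_2K\eta\zeta\le e^{-2}\,\frac{\eta\zeta}2 .
\]
By Taylor's theorem, the inequality $x^d/d!\le e^x$, and Lemma~\ref{lem:tail},
\[
 \|g_k-f_k\|\le\Bigl\|\frac{(t|Y_n-Y_k|)^d}{d!}\Bigr\|
 \le e^{-2d}\,\|e^{\eta\zeta/2}\|\le e^{-d}.
\]
We may therefore take $b=e^{-d}$.

\medskip
For large $n$ we have $L\theta\le n^{-1/10}\le1/2$. Theorem~\ref{thm:abs} now gives
\[
 |\phi_n(t)|\le n^{-2}+2\bigl(2n^{-2}+2Le^{-d}\bigr)\le Cn^{-2}.\qedhere
\]
\end{proof}

\subsection{Technical results}

For a complex function $f$ on the partitions of $k$, let
\[
 \widehat f=\sum_{\lambda\vdash k}\Jack(\lambda)f(\lambda)J_\lambda .
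\]
We say that $f$ has \emph{degree at most $d$} if $\widehat f$ is a linear
combination of products $p_\rho$ in which $\rho$ has at least $k-d$ parts equal
to~$1$. By \eqref{J1}, constants have degree $0$. Let
$Qf(\lambda)=\IE\{f(\Lambda_k)\mid\Lambda_{k-1}=\lambda\}$. Part (c) below is in
essence the diagonalization of the down-up chain in \citet{Fu04}.

\begin{lemma}\label{lem:deg}
If $f$ has degree at most $d$, then
\begin{enumerate}[label=\upshape(\alph*)]
\item the product $Yf$ has degree at most $d+2$;
\item $Qf$ has degree at most $d$;
\item $\|f(\Lambda_k)-Qf(\Lambda_{k-1})\|^2\le(d/k)\,\|f(\Lambda_k)\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{J2} we have $\widehat{Yf}=D\widehat f$, and each term of \eqref{Dp} lowers
the power of $p_1$ by at most two. This proves (a).

Extend the inner product to a Hermitian one. By \eqref{J1},
\[
 \langle\widehat f,J_\lambda\rangle=\alpha^kk!\,f(\lambda)\quad\text{and}\quad
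 \langle\widehat f,\widehat f\rangle=\alpha^kk!\,\|f(\Lambda_k)\|^2 .
\]
For $\lambda\vdash k-1$, \eqref{J3} then gives
\[
 \alpha\langle\partial_1\widehat f,J_\lambda\rangle
 =\langle\widehat f,p_1J_\lambda\rangle=\alpha^kk!\,Qf(\lambda)
 =\alpha k\langle\widehat{Qf},J_\lambda\rangle .
\]
Thus $\widehat{Qf}=\partial_1\widehat f/k$, which proves (b). The operator
$p_1\partial_1$ multiplies $p_\rho$ by the number of parts of $\rho$ equal to $1$,
and the $p_\rho$ are orthogonal. Hence
\[
 \|Qf(\Lambda_{k-1})\|^2
 =\frac{\langle\partial_1\widehat f,\partial_1\widehat f\rangle}{k^2\alpha^{k-1}(k-1)!}
 =\frac{\langle\widehat f,p_1\partial_1\widehat f\rangle}{k\,\alpha^kk!}
 \ge\frac{k-d}k\,\|f(\Lambda_k)\|^2 .
\]
The left side of (c) equals $\|f(\Lambda_k)\|^2-\|Qf(\Lambda_{k-1})\|^2$, so (c)
follows.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\alpha\ge1$, $\zeta=\max_{j\le n}|X_j|/\alpha$ and $\eta=(\log n)/12$. Then
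$\IE e^{\eta\zeta}\le\exp(2n^{3/4})$.
\end{lemma}

\begin{proof}
Let $N$ be the number of $j\le n$ with $|X_j|\ge\alpha n^{2/3}$. By Chebyshev's
inequality, each of these events has conditional probability at most $n^{-1/3}$
given the past. Therefore
$\IE e^{\eta N}\le(1+n^{1/12}n^{-1/3})^n\le\exp(n^{3/4})$.

Suppose that $\Lambda_n$ has a box in row $i+1$ and column $j+1$. Then it has boxes
with contents $0,\alpha,\dots,j\alpha$, so that $j\le n^{2/3}+N$. It also has boxes
with contents $0,-1,\dots,-i$, so that $i\le\alpha n^{2/3}+N$. Hence
$|\alpha j-i|\le\alpha(n^{2/3}+N)$, that is, $\zeta\le n^{2/3}+N$. As
$\eta n^{2/3}\le n^{3/4}$, the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:abs}}\label{sec:abs}

Fix $j$ with $n-BL\le j\le n-L$. Sums and products over $k$ below run over
$j<k\le j+L$. Let
\[
 \psi_k=|\IE\{e^{\ii tX_k}\mid\Lambda_{k-1}\}|,\qquad
 \beta_k=\IP[F_k\mid\Lambda_{k-1}],
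\]
and let $N$ be the number of the events $F_k$, $j<k\le j+L$, that occur.

\paragraph{Bound on $\prod_k\psi_k$.}
The reversed chain is also Markov. Conditioning backwards one step at a time and
using \eqref{M1},
\[
 \IE2^N\le(17/16)^L\le e^{L/16}.
\]
Given $\Lambda_0,\dots,\Lambda_{k-1}$, the variable $2^{-\mathrm I[F_k]}$ has mean
$1-\beta_k/2\le e^{-\beta_k/2}$. So, conditioning forwards,
\[
 \IE\Bigl\{2^{-N}\exp\Bigl(\frac12\sum_k\beta_k\Bigr)\Bigr\}\le1 .
\]
The Cauchy--Schwarz inequality now gives $\IE\exp(\sum_k\beta_k/4)\le e^{L/32}$, and
Markov's inequality gives $\IP[\sum_k\beta_k\ge L/4]\le e^{-L/32}$. Outside this
event, at least $L/2$ of the $\beta_k$ are at most $1/2$. Hence, by \eqref{M2},
\begin{equation}\label{prod}
 \Bigl\|\prod_k\psi_k\Bigr\|\le e^{-\kappa L/2}+e^{-L/64}.
\end{equation}

\paragraph{The recursive inequality.}
By \eqref{gk} and the Markov property,
$g_{k-1}=\IE\{e^{\ii tX_k}g_k\mid\Lambda_{k-1}\}$. In particular, $\|g_k\|$ is
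non-decreasing in $k$. Writing $r_k=g_k-\IE\{g_k\mid\Lambda_{k-1}\}$, we obtain
\[
 |g_{k-1}|\le\psi_k\,\IE\{|g_k|\mid\Lambda_{k-1}\}+\IE\{|r_k|\mid\Lambda_{k-1}\}.
\]
Iterating over the block, and using $\psi_k\le1$ and $|g_{j+L}|\le1$,
\begin{equation}\label{iter}
 |g_j|\le\IE\Bigl\{\prod_k\psi_k+\sum_k|r_k|\Bigm|\Lambda_j\Bigr\}.
\end{equation}
The map $f\mapsto f-\IE\{f\mid\Lambda_{k-1}\}$ is an orthogonal projection. So, by
\eqref{M3} and $\theta\le1$,
\[
 \|r_k\|\le b+\theta\|f_k\|\le2b+\theta\|g_k\|\le2b+\theta\|g_{j+L}\|.
\]
Taking norms in \eqref{iter} and applying \eqref{prod}, we arrive at
\[
 \|g_j\|\le L\theta\,\|g_{j+L}\|+e^{-\kappa L/2}+e^{-L/64}+2Lb .
\]
Apply this inequality $B$ times, starting from $g_n=1$, and recall that
$L\theta\le1/2$. Since
\[
 |\IE e^{\ii tY_n}|=\bigl|\IE\{e^{\ii tY_{n-BL}}g_{n-BL}\}\bigr|\le\|g_{n-BL}\|,
\]
the theorem follows.\qed

\begin{thebibliography}{99}
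\small
\setlength{\itemsep}{0.3ex}

\bibitem[Bolthausen(1984)]{Bo84}
E.~Bolthausen (1984). An estimate of the remainder in a combinatorial central
limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{66}, 379--386.

\bibitem[Carlsson and Mellit(2020)]{CM20}
E.~Carlsson and A.~Mellit (2020). A combinatorial formula for the nabla operator.
Preprint.

\bibitem[Cavey(2022)]{Ca22}
I.~Cavey (2022). Effective divisors and Newton--Okounkov bodies of Hilbert schemes
of points on toric surfaces. arXiv:2203.02843.

\bibitem[Chen, Goldstein and R\"ollin(2019)]{CGR}
L.~H.~Y. Chen, L.~Goldstein and A.~R\"ollin (2019). Stein's method via induction.
arXiv:1903.09319.

\bibitem[Chen, Rai\v{c} and Th\`anh(2021)]{CRT}
L.~H.~Y. Chen, M.~Rai\v{c} and L.~V. Th\`anh (2021). On the error bound in the
normal approximation for Jack measures. \emph{Bernoulli} \textbf{27}, 442--468.

\bibitem[Feller(1971)]{Fe71}
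W.~Feller (1971). \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed. Wiley.

\bibitem[Fulman(2004)]{Fu04}
J.~Fulman (2004). Stein's method, Jack measure, and the Metropolis algorithm.
\emph{J. Combin. Theory Ser. A} \textbf{108}, 275--296.

\bibitem[Fulman(2006)]{Fu06}
J.~Fulman (2006). An inductive proof of the Berry--Esseen theorem for character
ratios. \emph{Ann. Comb.} \textbf{10}, 319--332.

\bibitem[Fulman and Goldstein(2011)]{FG11}
J.~Fulman and L.~Goldstein (2011). Zero biasing and Jack measures.
\emph{Combin. Probab. Comput.} \textbf{20}, 753--762.

\bibitem[Kerov(1993)]{Ke93}
S.~V. Kerov (1993). Gaussian limit for the Plancherel measure of the symmetric
group. \emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{316}, 303--308.

\bibitem[Kerov(2000)]{Ke00}
S.~V. Kerov (2000). Anisotropic Young diagrams and Jack symmetric functions.
\emph{Funct. Anal. Appl.} \textbf{34}, 41--51.

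\bibitem[Macdonald(1995)]{Ma95}
I.~G. Macdonald (1995). \emph{Symmetric Functions and Hall Polynomials}, 2nd ed.
Oxford University Press.

\bibitem[Mattner and Schulz(2018)]{MS18}
L.~Mattner and J.~Schulz (2018). On normal approximations to symmetric
hypergeometric laws. \emph{Trans. Amer. Math. Soc.} \textbf{370}, 727--748.

\bibitem[Olshanski(2010)]{Ol10}
G.~Olshanski (2010). Anisotropic Young diagrams and infinite-dimensional diffusion
processes with the Jack parameter. \emph{Int. Math. Res. Not.} \textbf{2010},
1102--1166.

\bibitem[Penrose(1967)]{Pe67}
O.~Penrose (1967). Convergence of fugacity expansions for classical systems. In
\emph{Statistical Mechanics: Foundations and Applications}. Benjamin.

\bibitem[Shao and Su(2006)]{SS06}
Q.-M. Shao and Z.-G. Su (2006). The Berry--Esseen bound for character ratios.
\emph{Proc. Amer. Math. Soc.} \textbf{134}, 2153--2159.

\bibitem[Shevtsova(2010)]{Sh10}
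I.~G. Shevtsova (2010). An improvement of convergence rate estimates in the
Lyapunov theorem. \emph{Dokl. Math.} \textbf{82}, 862--864.

\bibitem[Stanley(1989)]{St89}
R.~P. Stanley (1989). Some combinatorial properties of Jack symmetric functions.
\emph{Adv. Math.} \textbf{77}, 76--115.

\bibitem[Vatutin and Mikhailov(1982)]{VM82}
V.~A. Vatutin and V.~G. Mikhailov (1982). Limit theorems for the number of empty
cells in an equiprobable scheme for group allocation of particles.
\emph{Theory Probab. Appl.} \textbf{27}, 734--743.

\end{thebibliography}

\end{document}
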